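\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\vspace{0.3cm}\noindent{\sc Proof:} \ignorespaces}%
{\nolinebreak\hfill $\square$\par\medskip}
\newcommand{\step}[1]{\par\vspace{0.3cm}\noindent\underline{\bf #1}\par\nopagebreak\vspace{0.2cm}}

\newcommand{\R}{\mathbb R}
\newcommand{\Sy}{\mathbb S}
\newcommand{\bnull}{{\bf 0}}
\newcommand{\bff}{{\bf f}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bpsi}{{\boldsymbol\psi}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gap}{\operatorname{gap}}

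\begin{document}

\begin{frontmatter}

\title{Contraction metrics with optimal and with prescribed rates\\ for a periodic orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A contraction metric certifies the stability of a periodic orbit in $\R^n$ and bounds its rate of attraction. On the whole basin of attraction, such a metric has been obtained in two ways: from a linear matrix-valued PDE, without control of the rate, and by a direct construction, which misses the true rate by an arbitrarily small amount.

We add a rate parameter to the PDE and determine exactly when it has a positive definite solution. The true rate is attained if and only if the dominant Floquet multipliers are semisimple. More generally, we characterize the $(n-1)$-tuples of functions on the basin which are the pointwise contraction rates of a metric. In particular, all rates can be made equal to the real parts of the Floquet exponents if and only if all multipliers are semisimple. No non-resonance condition is needed. The metrics are $C^{\sigma-1}$ for a $C^\sigma$ system and analytic for an analytic one; for $\sigma=1$, exact rates require a Dini condition. Neither the loss of one derivative nor the Dini condition can be avoided.
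\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\Omega$ be an exponentially stable periodic orbit of an autonomous differential equation
$$\dot\bx=\bff(\bx),\qquad \bx\in\R^n .$$
Its basin of attraction $A(\Omega)$ tells us which solutions approach it. The largest real part $-\nu<0$ of its non-trivial Floquet exponents tells us how fast they do so.

Both can be estimated with a contraction metric. A Riemannian metric $M$ assigns to each point $n-1$ numbers $L_M^1(\bx)\ge\dots\ge L_M^{n-1}(\bx)$, the principal rates at which the flow stretches directions transversal to $\bff(\bx)$. If the largest one, $L_M=L^1_M$, is at most $-\mu<0$ on a suitable set, then this set is attracted by a periodic orbit with $\nu\ge\mu$. The criterion is due to Borg \cite{borg} and Stenstr\"om \cite{stenstroem}; see \cite{review} for a survey.

Three converse theorems were proved by Giesl. The first \cite{giesl04} provides a contraction metric on compact subsets of $A(\Omega)$. The second \cite{global} provides, for $\bff\in C^\sigma$ with $\sigma\ge3$ and each small $\epsilon>0$, a metric with $L_M\le-\nu+\epsilon$ on all of $A(\Omega)$. The third \cite[Theorem 3.1]{pde} is our starting point. For $\sigma\ge2$ it obtains a $C^{\sigma-1}$ contraction metric on $A(\Omega)$ from a linear PDE $LM=-C$. This equation can be solved numerically \cite{collocation}, but it does not recover $\nu$. In the plane there is only one rate, and one can work with a scalar weight function \cite{plane}. A scalar weight is also used in \cite{global}; it shifts all rates by the same amount, so it can adjust only one of them.

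Metrics that control several rates at once, up to an error $\epsilon$ and on compact sets, are constructed in \cite{bochi,kmp,mp}. On the periodic orbit itself, Floquet theory gives metrics that display the exponents as pointwise rates, see \cite{global} and \cite[Appendix A]{anikushin}. One can also build a metric from linearizing coordinates \cite{yi}, but the existence of smooth coordinates of this kind depends on non-resonance conditions \cite{kvalheim}.

We ask which rates can be achieved exactly, on the whole basin and with full smoothness. Theorem \ref{linear} treats the linear PDE with an arbitrary rate parameter $\mu$ and a semidefinite right-hand side. It gives a necessary and sufficient condition for a positive definite solution, including the endpoint $\mu=\nu$, and it covers $C^1$ and analytic systems. Theorem \ref{main} answers the question for all rates together. Functions $\lambda_1\ge\dots\ge\lambda_{n-1}$ on $A(\Omega)$ are the rates of a metric if and only if their means over $\Omega$ majorize the real parts of the Floquet exponents and a semisimplicity condition holds in the cases of equality. This is an analogue of the theorems of Weyl \cite{weyl} and Horn \cite{horn} on the singular values and eigenvalues of a matrix.

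The proofs use the Riemannian distance on the cone of positive definite matrices, which also appears in \cite{bochi,kmp}. Our equations do not increase this distance in backward time, a property known for Riccati equations \cite{bougerol}. As a consequence, the graph of a solution is a stable manifold, which accounts for its smoothness. On the orbit we solve a fixed point problem, which is a continuous-time relative of the construction of polygons with given side lengths in \cite{klm}.

Section \ref{suf} introduces the two PDEs and computes the rates of their solutions. Section \ref{ex} contains the existence theorems, and Section \ref{uni} deals with uniqueness. Section \ref{sharp} gives examples and Section \ref{con} a summary. Two quoted results are stated in the appendix.

\section{Sufficiency}
\label{suf}

Let $\mathcal D\subset\R^n$ be open, $n\ge2$, $d=n-1$, and consider
\begin{equation}\label{ODE}
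\dot\bx=\bff(\bx),\qquad \bff\in C^\sigma(\mathcal D,\R^n),\qquad \sigma\in\{1,2,\dots,\infty,\omega\}.
\end{equation}
Here $C^\omega$ means real analytic, and $\sigma-1=\sigma$ for $\sigma\in\{\infty,\omega\}$. We write $S_t$ for the flow, $\Phi(t,\bx)=DS_t(\bx)$, and $M'(\bx)=\frac{d}{dt}M(S_t\bx)|_{t=0}$ for the orbital derivative. The symmetric and the positive definite $n\times n$ matrices are denoted by $\Sy^n$ and $\Sy^n_+$. The norm $\|\cdot\|$ is Euclidean, and $|\bv|_M^2=\bv^\top M\bv$.

A {\em Riemannian metric} is a continuous function with values in $\Sy^n_+$ and with a continuous orbital derivative. The same regularity is required of solutions of the PDEs below. These notions also make sense for functions defined only on a periodic orbit.

Where $\bff(\bx)\ne\bnull$, let $H_\bx=\bff(\bx)^\perp$ and
$$\bu=\frac{\bff}{\|\bff\|^2},\qquad P=I-\bu\bff^\top,\qquad V=D\bff-\bu\bff^\top(D\bff+D\bff^\top).$$
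Thus $P_\bx$ is the orthogonal projection onto $H_\bx$. The operator of \cite{pde} is
$$LM=M'+V^\top M+MV.$$
The {\em rates} $L_M^1(\bx)\ge\dots\ge L_M^d(\bx)$ of a Riemannian metric $M$ are the eigenvalues of the quadratic form $\frac12LM(\bx)$ relative to $M(\bx)$, both restricted to $H_\bx$. In particular,
$$L_M(\bx):=L^1_M(\bx)=\max\left\{\tfrac12\bv^\top LM(\bx)\bv:\ \bv\in H_\bx,\ |\bv|_{M(\bx)}=1\right\}.$$
The following result, \cite[Theorem 2.1]{pde}, explains the interest in these numbers. It is not used in our proofs.

\begin{theorem}
Suppose that $M$ is a $C^1$ Riemannian metric with $L_M\le-\mu<0$ on a non-empty, compact, connected, positively invariant set $K$ without equilibria. Then $K$ contains exactly one periodic orbit and lies in its basin of attraction, and the non-trivial Floquet exponents of this orbit have real parts at most $-\mu$.
\end{theorem}

The metrics that we construct are {\em normalized}: for a constant $c_0>0$, which is arbitrary but fixed throughout, they satisfy
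\begin{equation}\label{norm}
M(\bx)\bff(\bx)=c_0\|\bff(\bx)\|^2\,\bff(\bx)\quad\text{for all }\bx .
\end{equation}
Then $H_\bx$ is also the $M$-orthogonal complement of $\bff(\bx)$, and the form $LM$ agrees on $H_\bx$ with $M'+D\bff^\top M+MD\bff$. So for normalized metrics $L_M$ is also the function studied in \cite{giesl04,global}.

Our first equation is linear. For $\mu\in\R$ and a positive semidefinite matrix function $B$ it reads
\begin{equation}\label{PDE1}
LM+\mu(PM+MP)=-C,\qquad C=PBP .
\end{equation}
For the second one, let $\Pi(F,M)$ be the $M$-orthogonal projection onto a subspace $F$. If the columns of $W$ are a basis of $F$, then
\begin{equation}\label{Pi}
\Pi(F,M)=W(W^\top MW)^{-1}W^\top M .
\end{equation}
A {\em flag field} is a continuous family of subspaces $F_1(\bx)\subset\dots\subset F_d(\bx)=H_\bx$ with $\dim F_k=k$. Given a flag field and functions $\lambda_1\ge\dots\ge\lambda_d$, consider
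\begin{equation}\label{PDE2}
LM=\lambda_d(PM+MP)+2\sum_{k=1}^{d-1}(\lambda_k-\lambda_{k+1})\,M\,\Pi(F_k,M).
\end{equation}

\begin{proposition}\label{rates}
A positive definite solution of \eqref{PDE1} satisfies $L_M(\bx)\le-\mu$, with equality if and only if $B(\bx)$ has a non-zero null vector in $H_\bx$. A positive definite solution of \eqref{PDE2} satisfies $L_M^i=\lambda_i$ for $i=1,\dots,d$.
\end{proposition}
\begin{proof}
Let $\bv\in H_\bx$. In the first case $\bv^\top LM\bv=-2\mu|\bv|_M^2-\bv^\top B\bv$. In the second case $\frac12\bv^\top LM\bv=\bv^\top MN\bv$, where
$$N=\lambda_dI+\sum_{k<d}(\lambda_k-\lambda_{k+1})\Pi(F_k,M).$$
On the $M$-orthogonal complement of $F_{i-1}$ in $F_i$, where $F_0=\{\bnull\}$, the operator $N$ is multiplication by $\lambda_i$.
\end{proof}

\section{Existence}
\label{ex}

From now on $\Omega$ is an exponentially stable periodic orbit of \eqref{ODE} with minimal period $T$, and $\bp\in\Omega$ is fixed. The basin $A(\Omega)$ is open, and its compact subsets are attracted uniformly. Put
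$$\Psi(t,\bx)=P_{S_t\bx}\Phi(t,\bx).$$
Since $\Phi(t,\bx)\bff(\bx)=\bff(S_t\bx)$, this matrix annihilates $\bff(\bx)$, maps $H_\bx$ bijectively onto $H_{S_t\bx}$, and satisfies $\Psi(t+s,\bx)=\Psi(s,S_t\bx)\Psi(t,\bx)$. By $\Psi(t,\bx)^{-1}$ we mean the inverse of this bijection.

The eigenvalues of $\Gamma=\Psi(T,\bp)|_{H_\bp}$ are the non-trivial Floquet multipliers. We write their moduli, with multiplicity, as $e^{\chi_iT}$, where
$$0>-\nu=\chi_1\ge\chi_2\ge\dots\ge\chi_d .$$
A multiplier is {\em semisimple} if its algebraic and geometric multiplicities agree, and {\em dominant} if its modulus is $e^{-\nu T}$. Let $E_{\max}\subset H_\bp$ be the real spectral subspace of the dominant multipliers.

We call a function $g$ on $A(\Omega)$ {\em regular} if it is $C^{\sigma-1}$ and there are $r_0>0$ and a non-decreasing function $w$ such that
\begin{equation}\label{dini}
\|g(\bx)-g(\bq)\|\le w(\|\bx-\bq\|),\qquad \int_0^{r_0}\frac{w(r)}r\,dr<\infty
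\end{equation}
for $\bq\in\Omega$ and $\|\bx-\bq\|\le r_0$. Subspaces are identified with the orthogonal projections onto them. The Dini condition \eqref{dini} is automatic if $\sigma\ge2$, and it holds for locally H\"older continuous functions.

\begin{theorem}\label{linear}
Let $\mu\in\R$ and let $B\in C^{\sigma-1}(A(\Omega),\Sy^n)$ be positive semidefinite. If $\sigma=1$ and $\mu=\nu$, assume that $D\bff$ and $B$ are regular. Put
$$\mathcal N=\{\bv\in H_\bp:\ C(S_t\bp)\Psi(t,\bp)\bv=\bnull\text{ for all }t\ge0\}.$$
Then \eqref{PDE1} has a positive definite solution on $A(\Omega)$ if and only if
\begin{enumerate}
\item[(i)] $\mu<\nu$ and $\mathcal N=\{\bnull\}$, or
\item[(ii)] $\mu=\nu$, $\mathcal N=E_{\max}$, and the dominant multipliers are semisimple.
\end{enumerate}
In both cases there is a normalized positive definite solution, and every positive definite solution is $C^{\sigma-1}$. In case (i) a normalized one is given by
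\begin{equation}\label{formula}
M(\bx)=\int_0^\infty e^{2\mu t}\,\Phi(t,\bx)^\top C(S_t\bx)\Phi(t,\bx)\,dt+c_0\bff(\bx)\bff(\bx)^\top .
\end{equation}
\end{theorem}

If $B$ is positive definite, then $\mathcal N=\{\bnull\}$ and the condition is just $\mu<\nu$. Taking also $\mu=0$ and $2\le\sigma<\infty$ gives \cite[Theorem 3.1]{pde}.

For continuous functions $\lambda_1\ge\dots\ge\lambda_d$ on $A(\Omega)$ put
$$\bar\lambda_i=\frac1T\int_0^T\lambda_i(S_t\bp)\,dt,\qquad \delta_k=\sum_{i=1}^k(\bar\lambda_i-\chi_i),\quad k=0,\dots,d.$$
A continuous curve of flags $G_1(t)\subset\dots\subset G_m(t)$ in an $m$-dimensional space is {\em in general position} if, for each $k<m$ and each subspace $Z$ of dimension $m-k$, we have $G_k(t)\cap Z=\{\bnull\}$ for almost all $t\in[0,T]$. A flag field is in general position if the curve $G_k(t)=\Psi(t,\bp)^{-1}F_k(S_t\bp)$ in $H_\bp$ is.

\begin{theorem}\label{main}
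Let $D\bff$ and $\lambda_1\ge\dots\ge\lambda_d$ be regular. There is a Riemannian metric $M$ with
$$L_M^i(\bx)=\lambda_i(\bx)\quad\text{for all }\bx\in A(\Omega),\ i=1,\dots,d,$$
if and only if the following two conditions hold.
\begin{enumerate}
\item[(a)] $\delta_k\ge0$ for $1\le k<d$, and $\delta_d=0$.
\item[(b)] If $\delta_k=0$ and $\chi_k=\chi_{k+1}$ for some $1\le k<d$, then all multipliers of modulus $e^{\chi_kT}$ are semisimple.
\end{enumerate}
In this case $M$ can be chosen as a normalized $C^{\sigma-1}$ solution of \eqref{PDE2} for a suitable regular flag field. If the inequalities in (a) are strict, then every regular flag field in general position is suitable.
\end{theorem}

\begin{corollary}\label{cor}
Let $D\bff$ be regular.
\begin{enumerate}
\item[1.] If the dominant multipliers are semisimple, then there is a normalized $C^{\sigma-1}$ metric with $L_M\equiv-\nu$ on $A(\Omega)$. Otherwise no Riemannian metric satisfies $L_M\le-\nu$, even on $\Omega$.
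\item[2.] There is a $C^{\sigma-1}$ metric with $L^i_M\equiv\chi_i$ on $A(\Omega)$ for all $i$ if and only if all multipliers are semisimple.
\end{enumerate}
\end{corollary}

The proofs take up the rest of this section. Both PDEs have the form
\begin{equation}\label{PDE}
LM=a_d(PM+MP)+2\sum_{k=1}^{d-1}a_kM\,\Pi(F_k,M)-C
\end{equation}
with continuous data, $a_1,\dots,a_{d-1}\ge0$ and $C=PCP\ge0$; for \eqref{PDE1} the sum is absent. In Steps 1 and 2 we show that it suffices to solve \eqref{PDE} on $\Omega$. Step 3 proves Theorem \ref{linear}. Step 4 shows that (a) and (b) are necessary, and Steps 5 to 7 that they are sufficient. Step 8 proves the corollary.

\step{Step 1: The equation along a trajectory}

The principal fundamental matrix of $\dot\bpsi=V(S_t\bx)\bpsi$ is
\begin{equation}\label{Y}
Y(t)=\Psi(t,\bx)+\bu(S_t\bx)\bff(\bx)^\top .
\end{equation}
Indeed, $\bff'=D\bff\,\bff$ gives $\bu'=V\bu$ and $\bff'=-V^\top\bff$. So $\bu(S_t\bx)$ is a solution, and $\bff(S_t\bx)^\top\bpsi(t)$ is constant for every solution. If $\bpsi(0)\in H_\bx$, then $\bpsi(t)\in H_{S_t\bx}$. As $V-D\bff$ has its range in $\R\bff$, variation of constants shows $\bpsi(t)-\Phi(t,\bx)\bpsi(0)\in\R\bff(S_t\bx)$. Hence $\bpsi(t)=\Psi(t,\bx)\bpsi(0)$, which proves \eqref{Y}.

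Let $M$ be continuous and positive definite on $A(\Omega)$ or on $\Omega$, and let $\bx$ be a point of this set. Let $X(t)$ be the restriction of the form $\Psi(t,\bx)^\top M(S_t\bx)\Psi(t,\bx)$ to $H_\bx$. We regard it as a matrix in some basis of $H_\bx$, and put $G_k(t)=\Psi(t,\bx)^{-1}F_k(S_t\bx)$.

\begin{lemma}\label{reduce}
If $M$ solves \eqref{PDE}, then
\begin{equation}\label{red}
\dot X=2a_dX+2\sum_{k=1}^{d-1}a_kX\,\Pi(G_k,X)-\big(\Psi^\top C\Psi\big)\big|_{H_\bx},
\end{equation}
where $a_k$ and $C$ are evaluated at $S_t\bx$. Conversely, if $M$ is normalized and $X$ solves \eqref{red}, then $M$ solves \eqref{PDE} along the trajectory of $\bx$.
\end{lemma}
\begin{proof}
We have $\frac d{dt}\big(Y^\top M(S_t\bx)Y\big)=Y^\top LM(S_t\bx)Y$. Moreover, $\Psi(t,\bx)$ is an isometry from $(H_\bx,X(t))$ to $(H_{S_t\bx},M(S_t\bx))$ which maps $G_k$ to $F_k$. So \eqref{red} says that the two sides of \eqref{PDE} agree as forms on $H_{S_t\bx}$.

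If $M$ is normalized, then $M\bu=c_0\bff$. Thus $Y^\top M(S_t\bx)Y\bu(\bx)=c_0\bff(\bx)$ is constant. It follows that $M(S_t\bx)$ is $C^1$ in $t$ if $X$ is, and that $(LM)\bu=\bnull$. The right-hand side of \eqref{PDE} also annihilates $\bu$, because $\bu$ is $M$-orthogonal to every $F_k$ and $P\bu=PM\bu=C\bu=\bnull$.
\end{proof}

In particular, the normalized positive definite solutions on $\Omega$ correspond to the positive definite solutions of \eqref{red}, with $\bx=\bp$ and $t\in[0,T]$, for which
\begin{equation}\label{per}
X(T)=\Gamma^\top X(0)\Gamma .
\end{equation}

With $\widetilde V=V-a_dP$, equation \eqref{PDE} along a trajectory is the ODE $\dot M=Q(S_t\bx,M)$ on $\Sy^n_+$, where
\begin{equation}\label{Q}
Q(\bx,M)=-\widetilde V^\top M-M\widetilde V+2\sum_{k=1}^{d-1}a_kM\,\Pi(F_k,M)-C .
\end{equation}
Give a tangent vector $\Delta\in\Sy^n$ at $M\in\Sy^n_+$ the squared length $\tr\big((M^{-1}\Delta)^2\big)$, and let $\varrho$ be the resulting distance. It is complete, locally equivalent to the Euclidean distance, and invariant under $M\mapsto g^\top Mg$ for invertible $g$; see \cite[Chapter 6]{bhatia}.

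\begin{lemma}\label{nonexp}
Let $\bx\in A(\Omega)$ and $t_1\ge0$. The solution of $\dot M=Q(S_t\bx,M)$ with any given value $M(t_1)\in\Sy^n_+$ exists in $\Sy^n_+$ on $[0,t_1]$. The map $R(t_1,\bx)\colon M(t_1)\mapsto M(0)$ does not increase $\varrho$.
\end{lemma}
\begin{proof}
Let $\widetilde Y$ be a fundamental matrix for $\widetilde V(S_t\bx)$, and put $\widetilde M=\widetilde Y^\top M\widetilde Y$, $a=\sum_{k<d}a_k$ and $\Pi_k=\Pi(F_k,M)$. From $0\le M\Pi_k\le M$ we get $-\widetilde Y^\top C\widetilde Y\le\frac{d}{dt}\widetilde M\le2a\widetilde M$. Hence, for $t\le t_1$,
$$\exp\Big(-2\int_t^{t_1}a\,ds\Big)\widetilde M(t_1)\le\widetilde M(t)\le\widetilde M(t_1)+\int_t^{t_1}\widetilde Y^\top C\widetilde Y\,ds .$$
The solution therefore stays in a compact subset of $\Sy^n_+$ and exists down to $t=0$.

Let $\Delta(t)$ solve the linearized equation along $M(t)$, and put $J=M^{-1}\Delta$. This operator is self-adjoint with respect to $M$. By \eqref{Pi}, the derivative of $M\mapsto M\Pi_k$ in the direction $\Delta$ is $M(J\Pi_k+\Pi_kJ-\Pi_kJ\Pi_k)$. Inserting this into $\dot J=M^{-1}\dot\Delta-M^{-1}\dot MJ$ gives
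\begin{equation}\label{Jdot}
\dot J=\widetilde VJ-J\widetilde V+2\sum_{k<d}a_kJ_k+M^{-1}CJ,\qquad J_k=(I-\Pi_k)J\Pi_k .
\end{equation}
With $*$ denoting the adjoint with respect to $M$, we obtain
\begin{equation}\label{mono}
\frac12\frac d{dt}\tr(J^2)=2\sum_{k<d}a_k\tr(J_k^*J_k)+\tr(J^*M^{-1}CJ)\ge0,
\end{equation}
since $M^{-1}C$ is self-adjoint and non-negative with respect to $M$. So $R(t_1,\bx)$ does not lengthen tangent vectors, and hence does not lengthen curves.
\end{proof}

A continuous function $M\colon A(\Omega)\to\Sy^n_+$ solves \eqref{PDE} if and only if
\begin{equation}\label{inv}
M(\bx)=R(t,\bx)\big(M(S_t\bx)\big)\quad\text{for all }\bx\in A(\Omega),\ t\ge0 .
\end{equation}
If the data are $C^{\sigma-1}$, then so is $Q$, and $R(t,\bx)(M)$ is $C^{\sigma-1}$ in $(t,\bx,M)$.

\step{Step 2: From the periodic orbit to its basin}

\begin{lemma}\label{extend}
Two positive definite solutions of \eqref{PDE} on $A(\Omega)$ which agree on $\Omega$ are equal. If $D\bff$, $a_k$, $F_k$ and $C$ are regular, then every positive definite solution $M_0$ on $\Omega$ extends to a positive definite solution $M\in C^{\sigma-1}(A(\Omega),\Sy^n)$. If $M_0$ is normalized, then so is $M$.
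\end{lemma}
\begin{proof}
If $M_1$ and $M_2$ agree on $\Omega$, then \eqref{inv}, Lemma \ref{nonexp} and continuity give
$$\varrho\big(M_1(\bx),M_2(\bx)\big)\le\varrho\big(M_1(S_t\bx),M_2(S_t\bx)\big)\to0\quad\text{as }t\to\infty .$$

{\em Construction.} Choose a norm $|\cdot|$ on $H_\bp$ in which $\Gamma$ is a strict contraction, and let $\Sigma$ be a small open ball around $\bp$ in $\bp+H_\bp$. The first return time $\tau$ to $\Sigma$ and the Poincar\'e map $h(\by)=S_{\tau(\by)}\by$ are $C^\sigma$. They satisfy $\tau(\bp)=T$, $Dh(\bp)=\Gamma$ and $|h(\by)-\bp|\le q|\by-\bp|$ with some $q\in(0,1)$.

Put $R_\by=R(\tau(\by),\by)$ and $M_\bp=M_0(\bp)$, so that $R_\bp(M_\bp)=M_\bp$. Let $w(r)\ge r$ be a common modulus in \eqref{dini} for all data. Both $|\tau(\by)-T|$ and $\|S_t\by-S_t\bp\|$, $0\le t\le2T$, are $O(|\by-\bp|)$. We compare the solution of $\dot M=Q(S_t\by,M)$, $M(\tau(\by))=M_\bp$, with $M_0(S_t\bp)$. Gronwall's inequality gives, for small $\Sigma$,
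$$\varrho\big(R_\by(M_\bp),M_\bp\big)\le c\,w(c|\by-\bp|)$$
with a constant $c$. By Lemma \ref{nonexp}, the continuous functions
$$U_j(\by)=R_\by\circ R_{h(\by)}\circ\dots\circ R_{h^{j-1}(\by)}(M_\bp)$$
therefore satisfy $\varrho(U_{j+1}(\by),U_j(\by))\le c\,w(cq^j|\by-\bp|)$. By \eqref{dini} these bounds are summable, uniformly on $\Sigma$. So $U_j$ converges to a continuous function $U\colon\Sigma\to\Sy^n_+$ with
\begin{equation}\label{U}
U(\bp)=M_\bp,\qquad U(\by)=R_\by\big(U(h(\by))\big).
\end{equation}
For $\bx\in A(\Omega)$ choose $t>0$ with $S_t\bx\in\Sigma$ and set
\begin{equation}\label{defM}
M(\bx)=R(t,\bx)\big(U(S_t\bx)\big).
\end{equation}
By \eqref{U} this does not depend on $t$. By transversality, $t$ can locally be chosen as a $C^\sigma$ function of $\bx$. Thus $M$ is continuous, satisfies \eqref{inv} and extends $M_0$.

{\em Smoothness.} Let $\sigma\ge2$. Being a solution operator of an ODE, $R_\by$ is a diffeomorphism onto its image. Hence
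$$\mathcal H(\by,M)=\big(h(\by),R_\by^{-1}(M)\big)$$
is a $C^{\sigma-1}$ diffeomorphism near its fixed point $(\bp,M_\bp)$. Its derivative there is block triangular, with diagonal blocks $\Gamma$ and $DR_\bp(M_\bp)^{-1}$. The eigenvalues of the first block have modulus less than $1$. Those of the second have modulus at least $1$, by Lemma \ref{nonexp}. So the stable subspace has dimension $d$ and is complementary to $\{\bnull\}\times\Sy^n$.

By Theorem \ref{stable}, $\mathcal H$ has an invariant $C^{\sigma-1}$ manifold tangent to this subspace. Near the fixed point it is the graph of a $C^{\sigma-1}$ function $\widetilde U(\by)$, and invariance means that $\widetilde U$ satisfies \eqref{U} near $\bp$. There,
$$\varrho\big(U(\by),\widetilde U(\by)\big)\le\varrho\big(U(h^j(\by)),\widetilde U(h^j(\by))\big)\to0\quad\text{as }j\to\infty .$$
Thus $U$ is $C^{\sigma-1}$ near $\bp$. Taking $t$ large in \eqref{defM} shows that $M$ is $C^{\sigma-1}$ near every point of $A(\Omega)$.

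{\em Normalization.} By Lemma \ref{reduce}, $PMP+c_0\bff\bff^\top$ is also a positive definite solution. If $M_0$ is normalized, it agrees with $M$ on $\Omega$, and hence everywhere.
\end{proof}

\step{Step 3: Proof of Theorem \ref{linear}}

For \eqref{PDE1}, equation \eqref{red} becomes
\begin{equation}\label{redlin}
\frac d{dt}\big(e^{2\mu t}X(t)\big)=-e^{2\mu t}\big(\Psi^\top C\Psi\big)\big|_{H_\bx}.
\end{equation}

{\em Necessity.} Let $M$ be a positive definite solution, $|\cdot|=|\cdot|_{M(\bp)}$ and $\Gamma_\mu=e^{\mu T}\Gamma$. For $\bv\in H_\bp$ and $j\in\mathbb N$, equation \eqref{redlin} gives
\begin{equation}\label{energy}
|\bv|^2-|\Gamma_\mu^j\bv|^2=\int_0^{jT}e^{2\mu t}\,(\Psi(t,\bp)\bv)^\top C(S_t\bp)\Psi(t,\bp)\bv\,dt\ge0 .
\end{equation}
So the powers of $\Gamma_\mu$ are bounded. This means that $\mu<\nu$, or that $\mu=\nu$ and the dominant multipliers are semisimple.

Write $H_\bp=E\oplus E'$, where $E$ and $E'$ belong to the eigenvalues of $\Gamma_\mu$ of modulus $1$ and less than $1$, respectively. It remains to show $\mathcal N=E$. For $\bv\in E$, a subsequence of $\Gamma_\mu^j\bv$ tends to $\bv$, so $\bv\in\mathcal N$ by \eqref{energy}. For $\bv\in\mathcal N\cap E'$ we have $|\bv|=|\Gamma^j_\mu\bv|\to0$. Hence $\mathcal N=E$.

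{\em Case (i).} Let $\mu<\kappa<\nu$. Since $\Gamma$ has spectral radius $e^{-\nu T}$, there is $t_0>0$ with $\|\Psi(t_0,\cdot)\|<e^{-\kappa t_0}$ on $\Omega$, and thus on a neighborhood of $\Omega$. The cocycle property then yields, for each compact $K\subset A(\Omega)$,
\begin{equation}\label{decay}
\|\Psi(t,\bx)\|\le c_Ke^{-\kappa t}\quad\text{for all }\bx\in K,\ t\ge0 .
\end{equation}
As $\Phi^\top C\Phi=\Psi^\top C\Psi$, the integral in \eqref{formula} converges locally uniformly. So $M$ is continuous and satisfies \eqref{norm}. The cocycle property also gives
$$e^{2\mu t}X(t)=\int_t^\infty e^{2\mu s}\,\Psi(s,\bx)^\top C(S_s\bx)\Psi(s,\bx)\big|_{H_\bx}\,ds .$$
Thus \eqref{redlin} holds, and $M(\bx)$ is positive definite as soon as $M(S_t\bx)$ is for some $t\ge0$. Since $\mathcal N=\{\bnull\}$, $M$ is positive definite at $\bp$ and therefore near $\bp$. Every trajectory in $A(\Omega)$ accumulates at $\bp$, so $M$ is positive definite everywhere. By Lemma \ref{reduce} it is a solution.

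{\em Case (ii).} Now $E=E_{\max}$. By semisimplicity there is a form $X_E=\Gamma_\nu^\top X_E\Gamma_\nu\ge0$ on $H_\bp$ with kernel $E'$. Put
$$X(t)=e^{-2\nu t}\Big(X_E+\int_t^\infty e^{2\nu s}\,\Psi(s,\bp)^\top C(S_s\bp)\Psi(s,\bp)\big|_{H_\bp}\,ds\Big).$$
The integral converges, because $E=\mathcal N$ lies in the kernel of the integrand and $e^{\nu s}\Psi(s,\bp)$ decays exponentially on $E'$. Clearly $X$ solves \eqref{redlin}. It satisfies \eqref{per}, since $\Psi(s+T,\bp)=\Psi(s,\bp)\Gamma$ on $H_\bp$. The kernel of $X(0)$ is $E'\cap\mathcal N=\{\bnull\}$, and so $e^{2\nu t}X(t)\ge e^{2\nu T}X(T)>0$ on $[0,T]$. We have found a normalized positive definite solution on $\Omega$, and Lemma \ref{extend} extends it to $A(\Omega)$.

Finally, for $\sigma\ge2$ every positive definite solution equals the extension of its restriction to $\Omega$, and so it is $C^{\sigma-1}$. For $\sigma=1$ this holds by definition. Theorem \ref{linear} is proved.

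\step{Step 4: Conditions (a) and (b) are necessary}

Let $M$ be any Riemannian metric on $\Omega$, let $\lambda_i=L^i_M$, and form $X(t)$ with $\bx=\bp$. Then \eqref{per} holds and $\dot X=2XN$, where $N(t)$ is self-adjoint with respect to $X(t)$ and has the eigenvalues $\lambda_i(S_t\bp)$. The operator which $N$ induces as a derivation on the exterior power $\wedge^kH_\bp$ has the largest eigenvalue $\lambda_1+\dots+\lambda_k$. So the norms induced by $X(t)$ on $\wedge^kH_\bp$ satisfy
$$\frac d{dt}\ln|\xi|_{X(t)}\le(\lambda_1+\dots+\lambda_k)(S_t\bp)\quad\text{for all }\xi\ne0,$$
with equality for $k=d$. By \eqref{per}, the operator norm of $\wedge^k\Gamma$ with respect to $X(0)$ is at most $e^{(\bar\lambda_1+\dots+\bar\lambda_k)T}$, with equality for $k=d$. Its spectral radius is $e^{(\chi_1+\dots+\chi_k)T}$. This proves (a).

Suppose that $\delta_k=0$ and $\chi_k=\chi_{k+1}$. Then the powers of $e^{-(\chi_1+\dots+\chi_k)T}\wedge^k\Gamma$ are bounded. Let $k_-+1,\dots,k_+$ be the indices $i$ with $\chi_i=\chi_k$, and put $m=k_+-k_-$ and $l=k-k_-$, so that $1\le l<m$. Let $E_+$ and $E_0$ be the spectral subspaces of the multipliers with modulus greater than and equal to $e^{\chi_kT}$, and let $\Gamma_0=e^{-\chi_kT}\Gamma|_{E_0}$. Restricting to the invariant subspace $(\wedge^{k_-}E_+)\wedge(\wedge^lE_0)$, we see that the powers of $\wedge^l\Gamma_0$ are bounded.

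For each $j$, the number $\ln\|\wedge^i\Gamma_0^j\|$ is the sum of the logarithms of the $i$ largest singular values of $\Gamma_0^j$. It is concave in $i$ and vanishes for $i=m$. Hence
$$\frac{m-l}{m-1}\ln\|\Gamma_0^j\|\le\ln\|\wedge^l\Gamma_0^j\| .$$
So the powers of $\Gamma_0$ are bounded. Its eigenvalues have modulus $1$, so they are semisimple. This proves (b).

\step{Step 5: The periodic problem with strict inequalities}

For \eqref{PDE2}, equation \eqref{red} is the case $m=d$ of
\begin{equation}\label{rednl}
\dot X=2XN(t,X),\qquad N(t,X)=\lambda_m(t)I+\sum_{k=1}^{m-1}\big(\lambda_k(t)-\lambda_{k+1}(t)\big)\Pi(G_k(t),X).
\end{equation}

\begin{lemma}\label{periodic}
Let $g\in GL(m,\R)$ have eigenvalues of moduli $e^{\chi_1T}\ge\dots\ge e^{\chi_mT}$. Let $\lambda_1\ge\dots\ge\lambda_m$ be continuous on $[0,T]$, and define $\delta_k$ as before. Suppose that $\delta_k>0$ for $1\le k<m$, that $\delta_m=0$, and that the flags $G_k(t)$ in $\R^m$ are in general position. Then \eqref{rednl} has a solution $X\colon[0,T]\to\Sy^m_+$ with $X(T)=g^\top X(0)g$.
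\end{lemma}
\begin{proof}
We choose coordinates in which $g$ has real Jordan form with a very small nilpotent part. Its singular values are then so close to the numbers $e^{\chi_iT}$ that
\begin{equation}\label{strict}
\ln\|\wedge^kg\|<\int_0^T(\lambda_1+\dots+\lambda_k)\,dt,\qquad1\le k<m .
\end{equation}
With $b=\max_{i,t}|\lambda_i(t)|$ we have $-2bX\le\dot X\le2bX$. So all solutions exist on $[0,T]$, and
\begin{equation}\label{comp}
e^{-2bT}X(0)\le X(t)\le e^{2bT}X(0).
\end{equation}
For $X\in\Sy^m_+$ with eigenvalues $x_1\ge\dots\ge x_m$ put
$$\beta_k(X)=\ln(x_1\cdots x_k),\qquad\gap_k(X)=\ln\frac{x_k}{x_{k+1}}=(2\beta_k-\beta_{k-1}-\beta_{k+1})(X).$$
We claim that there is $\gamma>0$ such that, for all solutions and all $1\le k<m$,
\begin{equation}\label{claim}
\gap_k(X(0))\ge\gamma\quad\Longrightarrow\quad\beta_k(X(T))-\beta_k(X(0))\ge2\ln\|\wedge^kg\| .
\end{equation}

Otherwise there are $k$ and solutions $X_j$ with $\gap_k(X_j(0))\to\infty$ for which the conclusion fails. Let the columns of $W_j$ be orthonormal eigenvectors of $X_j(0)$ for its $k$ largest eigenvalues, and let $Z_j$ be their span. We may assume $Z_j\to Z$. We have $\ln\det(W_j^\top X_j(t)W_j)\le\beta_k(X_j(t))$, with equality at $t=0$. Differentiating the left-hand side and using \eqref{Pi}, we obtain
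\begin{equation}\label{growth}
\beta_k(X_j(T))-\beta_k(X_j(0))\ge2\int_0^T\tr\big(N(t,X_j)\,\Pi(Z_j,X_j)\big)\,dt .
\end{equation}

Fix $t$ with $G_k(t)\cap Z^\perp=\{\bnull\}$; almost every $t$ has this property. For large $j$, the space $G_k(t)$ is the graph of a linear map $A_j\colon Z_j\to Z_j^\perp$, and the norms $\|A_j\|$ are bounded. By \eqref{comp},
$$|A_j\bz|^2_{X_j(t)}\le e^{4bT}\|A_j\|^2e^{-\gap_k(X_j(0))}\,|\bz|^2_{X_j(t)}\quad\text{for all }\bz\in Z_j .$$
So the largest angle between the $k$-dimensional spaces $Z_j$ and $G_k(t)$, measured by $X_j(t)$, tends to zero. Equivalently, $\Pi(Z_j,X_j(t))-\Pi(G_k(t),X_j(t))$ tends to zero in the operator norm of $X_j(t)$. In this norm $N(t,X_j)$ is bounded by $b$, and
$$\tr\big(N(t,X_j)\,\Pi(G_k(t),X_j)\big)=\lambda_1(t)+\dots+\lambda_k(t).$$
By dominated convergence, the right-hand side of \eqref{growth} tends to $2\int_0^T(\lambda_1+\dots+\lambda_k)\,dt$. In view of \eqref{strict}, this contradicts the choice of $X_j$ and proves \eqref{claim}.

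For $X\in\Sy^m_+$, let $\mathcal T(X)$ be the value at $t=0$ of the solution which equals $g^\top Xg$ at $t=T$. We need a fixed point of the continuous map $\mathcal T$. Since $\frac d{dt}\ln\det X=2\sum_i\lambda_i$ and $\delta_m=0$, this map preserves determinants. Since $\beta_k(g^\top Xg)\le\beta_k(X)+2\ln\|\wedge^kg\|$, the claim gives
\begin{equation}\label{claim2}
\gap_k(\mathcal T(X))\ge\gamma\quad\Longrightarrow\quad\beta_k(\mathcal T(X))\le\beta_k(X).
\end{equation}
Consider
$$\mathcal K=\{X\in\Sy^m_+:\ \det X=1,\ \beta_k(X)\le\gamma k(m-k)\text{ for }1\le k<m\}.$$
The sum of the $k$ largest eigenvalues is a convex function on $\Sy^m$. So the matrix logarithm maps $\mathcal K$ homeomorphically onto a non-empty compact convex set.

Let $X\in\mathcal K$ and suppose that $\mathcal T(X)\notin\mathcal K$. Then
$$r=\max_{1\le k<m}\frac{\beta_k(\mathcal T(X))}{k(m-k)}>\gamma .$$
Since $\beta_0$ and $\beta_m$ vanish at $\mathcal T(X)$, a maximizing index $k$ satisfies
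$$\gap_k(\mathcal T(X))\ge r\big[2k(m-k)-(k-1)(m-k+1)-(k+1)(m-k-1)\big]=2r .$$
Now \eqref{claim2} gives $rk(m-k)\le\beta_k(X)\le\gamma k(m-k)$, a contradiction. Thus $\mathcal T(\mathcal K)\subset\mathcal K$, and Brouwer's theorem provides a fixed point.
\end{proof}

Lemma \ref{periodic} with $g=\Gamma$, followed by Lemma \ref{extend}, proves the last sentence of Theorem \ref{main}.

\step{Step 6: Construction of a flag field}

Assume (a) and (b). Let $0=k_0<k_1<\dots<k_r=d$ consist of $0$, $d$ and all $1\le k<d$ with $\delta_k=0$ and $\chi_k>\chi_{k+1}$. Let $H_\bp=E_1\oplus\dots\oplus E_r$, where $E_j$ is the real spectral subspace of $\Gamma$ belonging to the $\chi_i$ with $k_{j-1}<i\le k_j$.

{\em Flags in one block.} Fix $j$, identify $E_j$ with $\R^m$, and put $g=\Gamma|_{E_j}$ and $\Theta=\operatorname{diag}(\operatorname{sign}\det g,1,\dots,1)$. The matrices with positive determinant form a path-connected set. Choose in it a continuous path $W^0(t)$, $0\le t\le T$, from $I$ to $g^{-1}\Theta$ which visits every signed permutation matrix of determinant $1$. Extend the path to $\R$ by
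\begin{equation}\label{equi}
W^0(t+T)=g^{-1}W^0(t)\Theta .
\end{equation}
The extension is continuous and grows at most exponentially. Let $W$ be its convolution with a narrow Gaussian. Then $W$ is analytic, satisfies \eqref{equi}, and is as close to $W^0$ on $[0,T]$ as we like.

In particular, we can arrange that $W(t)$ is invertible for all $t$ and that, for each $k$, the products $\bw_1(t)\wedge\dots\wedge\bw_k(t)$ of its first $k$ columns span $\wedge^k\R^m$ as $t$ varies. If $\bz_1,\dots,\bz_{m-k}$ is a basis of a subspace $Z$, then the analytic function
$$t\mapsto\bw_1(t)\wedge\dots\wedge\bw_k(t)\wedge\bz_1\wedge\dots\wedge\bz_{m-k}$$
is therefore not identically zero. So the span of $\bw_1(t),\dots,\bw_k(t)$ meets $Z$ trivially for all $t$ outside a discrete set.

{\em Flags near $\Omega$.} List the bases just constructed for $E_1,\dots,E_r$ in this order, and let $G_k^0(t)\subset H_\bp$ be the span of the first $k$ vectors of the list. By \eqref{equi}, $G^0_k(t+T)=\Gamma^{-1}G^0_k(t)$. Hence $\Psi(t,\bp)G^0_k(t)$ is $T$-periodic, and it is $C^\sigma$ in $t$.

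By the implicit function theorem, the equation $(\bx-S_\theta\bp)^\top\bff(S_\theta\bp)=0$ defines a $C^\sigma$ map $\theta\colon\mathcal U\to\R/T\mathbb Z$ on an open neighborhood $\mathcal U$ of $\Omega$, with $\theta(S_t\bp)=t$. If $\mathcal U$ is small, then
$$F_k^0(\bx)=P_\bx\Psi(\theta(\bx),\bp)\,G_k^0(\theta(\bx))$$
is a $C^\sigma$ flag field on $\mathcal U$.

{\em Flags on $A(\Omega)$.} There is a $C^\infty$ function $s\colon A(\Omega)\to[0,\infty)$ which vanishes near $\Omega$ and satisfies $S_t\bx\in\mathcal U$ for all $t\ge s(\bx)$. Indeed, locally a constant has the latter property, near $\Omega$ the constant $0$ has it, and a partition of unity glues these constants together. If $\sigma=\omega$, we approximate $s+1$ using Theorem \ref{whitney}, and so replace $s$ by a larger analytic function whose orbital derivative has modulus less than $1$ on $\Omega$. In all cases
$$F_k(\bx)=\Psi(s(\bx),\bx)^{-1}F_k^0(S_{s(\bx)}\bx)$$
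is a $C^{\sigma-1}$ flag field on $A(\Omega)$ which is $C^1$ near $\Omega$. So it is regular. Along $\Omega$,
$$G_k(t)=\Psi(t,\bp)^{-1}F_k(S_t\bp)=G_k^0\big(t+s(S_t\bp)\big),$$
and $t+s(S_t\bp)$ is strictly increasing. Consequently $G_{k_j}(t)=E_1\oplus\dots\oplus E_j$, and the spaces $G_k(t)\cap E_j$, $k_{j-1}<k\le k_j$, form a curve of flags in general position in $E_j$.

\step{Step 7: Conditions (a) and (b) are sufficient}

With this flag field, we look for a solution of \eqref{rednl} and \eqref{per} of the form $X=X_1\oplus\dots\oplus X_r$, where $X_j$ is a scalar product on $E_j$. For $k_{j-1}<k\le k_j$, the projection $\Pi(G_k,X)$ is then the identity on $E_1,\dots,E_{j-1}$, equals $\Pi(G_k\cap E_j,X_j)$ on $E_j$, and vanishes on the remaining blocks. So the problem splits into $r$ problems of the same form. The $j$-th one involves $g=\Gamma|_{E_j}$ and the $\lambda_i$ with $k_{j-1}<i\le k_j$. Note that $\delta_{k_{j-1}}=\delta_{k_j}=0$.

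If $\delta_k>0$ for all $k_{j-1}<k<k_j$, then Lemma \ref{periodic} solves the $j$-th problem.

Otherwise $\delta_k=0$ for some such $k$, and $\chi_k=\chi_{k+1}$ by the choice of the blocks. Define $k_-<k<k_+$ as in Step 4. The increments $\delta_i-\delta_{i-1}=\bar\lambda_i-\chi_k$ are non-increasing for $k_-<i\le k_+$. So $\delta_i$ is concave and non-negative on $\{k_-,\dots,k_+\}$ and vanishes at an interior point. Hence it vanishes on this whole set.

It follows that $k_-=k_{j-1}$, $k_+=k_j$, and $\bar\lambda_i=\chi_k$ for all $i$ in the block. Ordered continuous functions with equal means are equal, so all these $\lambda_i$ agree with $\lambda_k$ on $\Omega$. The equation becomes $\dot X_j=2\lambda_kX_j$. By (b), $e^{-\chi_kT}\Gamma|_{E_j}$ preserves a scalar product $X_j(0)$. Then
$$X_j(t)=\exp\Big(2\int_0^t\lambda_k(S_s\bp)\,ds\Big)X_j(0)$$
solves the $j$-th problem.

We now have a normalized positive definite solution of \eqref{PDE2} on $\Omega$. Lemma \ref{extend} extends it to a normalized $C^{\sigma-1}$ solution on $A(\Omega)$, whose rates are the $\lambda_i$ by Proposition \ref{rates}. Theorem \ref{main} is proved.

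\step{Step 8: Proof of Corollary \ref{cor}}

Part 2 is Theorem \ref{main} with $\lambda_i\equiv\chi_i$, since the modulus of a multiplier which is not semisimple occurs at least twice.

For part 1, suppose first that $L_M\le-\nu$ on $\Omega$. Step 4 gives $\delta_1=0$. So either the dominant multiplier is simple, or (b) applies with $k=1$.

Conversely, let the dominant multipliers be semisimple and let $m=\dim E_{\max}$. Take $\lambda_i\equiv\chi_i$, with one change if $d\ge m+2$: then put $\lambda_{m+1}\equiv\chi_{m+1}+\epsilon$ and $\lambda_d\equiv\chi_d-\epsilon$, where $0<\epsilon<\chi_m-\chi_{m+1}$. We have $\delta_k=\epsilon$ for $m<k<d$ and $\delta_k=0$ otherwise. So (a) and (b) hold, and Theorem \ref{main} applies. \hfill$\square$

\medskip
The rate $-\nu$ can also be reached with the linear equation. For the last choice of the $\lambda_i$, Step 6 gives a flag field with $G_m(t)=E_{\max}$. Then $B=I-\Pi(F_m,I)$ satisfies (ii) of Theorem \ref{linear}, and the solution has $L_M\equiv-\nu$ by Proposition \ref{rates}.

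\section{Uniqueness}
\label{uni}

The first part of the following theorem extends \cite[Theorem 4.2]{pde}, whose argument we follow.

\begin{theorem}
\begin{enumerate}
\item[1.] Let $\mu<\nu$ and $\bx_0\in A(\Omega)$. Then \eqref{PDE1} has at most one solution $M\colon A(\Omega)\to\Sy^n$ with $\bff(\bx_0)^\top M(\bx_0)\bff(\bx_0)=c_0\|\bff(\bx_0)\|^4$.
\item[2.] A positive definite solution of \eqref{PDE1} or \eqref{PDE2} on $A(\Omega)$ is determined by its value at $\bp$.
\item[3.] Let (a) hold with strict inequalities, and let the flag field be in general position. Then any two normalized positive definite solutions $M_0,M_1$ of \eqref{PDE2} satisfy $PM_1P=c\,PM_0P$ with a constant $c>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. Let $\Delta$ be the difference of two solutions. By \eqref{Y}, the principal fundamental matrix for $V+\mu P$ is $Y_\mu(t)=e^{\mu t}\Psi(t,\bx)+\bu(S_t\bx)\bff(\bx)^\top$. The homogeneous equation therefore gives
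\begin{equation}\label{diff}
\Delta(\bx)=Y_\mu(t)^\top\Delta(S_t\bx)Y_\mu(t).
\end{equation}
Since $Y_\mu(t)\bu(\bx)=\bu(S_t\bx)$, the continuous function $\bu^\top\Delta\bu$ is constant along trajectories. They all accumulate at $\bp$, so it is constant on $A(\Omega)$, and it vanishes at $\bx_0$. Each remaining term on the right of \eqref{diff} contains the factor $e^{\mu t}\Psi(t,\bx)$ or its transpose. This factor tends to zero by \eqref{decay}, while the others stay bounded. Hence $\Delta=0$.

2. Two solutions which agree at $\bp$ agree on $\Omega$, by uniqueness for the ODE $\dot M=Q(S_t\bp,M)$. Now apply Lemma \ref{extend}.

3. Let $X_0,X_1$ be the restrictions of $M_0(\bp),M_1(\bp)$ to $H_\bp$. By Lemma \ref{reduce}, $c\,PM_0P+c_0\bff\bff^\top$ is a solution for every $c>0$. By part 2 it therefore suffices to show that $J_0=\ln(X_0^{-1}X_1)$ is a multiple of the identity. We may assume $d\ge2$.

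Both $X_i$ are fixed points of the map $\mathcal T$ from Lemma \ref{periodic} with $g=\Gamma$. Formulas \eqref{Jdot} and \eqref{mono} apply to \eqref{rednl}, with $\widetilde V=-\lambda_dI$ and $C=0$. So $\mathcal T$ does not lengthen tangent vectors. The curve $X_0e^{sJ_0}$, $0\le s\le1$, is a shortest curve from $X_0$ to $X_1$ \cite[Chapter 6]{bhatia}. Its image under $\mathcal T$ has the same endpoints, so $\mathcal T$ preserves the length of each of its tangent vectors.

Consider the tangent vector at $s=0$. The corresponding solution of \eqref{Jdot}, with $J(T)=\Gamma^{-1}J_0\Gamma$, has constant $\tr(J^2)$. By \eqref{mono}, $a_kJ_k=0$ for all $k<d$ and all $t$, and so $J$ is constant by \eqref{Jdot}. The strict inequalities give $\bar\lambda_1>\chi_1\ge\chi_d>\bar\lambda_d$. Hence some $a_k=\lambda_k-\lambda_{k+1}$ is positive on an interval of times, and on this interval $G_k(t)$ is invariant under $J$.

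The operator $J$ is diagonalizable over $\R$. Suppose that it is not a multiple of the identity. Let $Z_1$ be one eigenspace and $Z_2$ the sum of the others. Invariance gives
$$k=\dim(G_k(t)\cap Z_1)+\dim(G_k(t)\cap Z_2).$$
General position gives $\dim(G_k(t)\cap Z_i)=\max(0,k+\dim Z_i-d)$ for almost all $t$. The sum of these two numbers is one of $0$, $k-\dim Z_1$, $k-\dim Z_2$ and $2k-d$. All of these are less than $k$, a contradiction.
\end{proof}

\section{Examples}
\label{sharp}

The first two examples show that the regularity statements are sharp. In polar coordinates $(1+y,\theta)$ on a thin annulus in $\R^2$, consider
$$\dot\theta=1,\qquad\dot y=-\eta(y),\qquad\text{where }\eta\in C^\sigma,\ \eta(0)=0,\ \eta_y(0)=1 .$$
The unit circle is a periodic orbit with $\nu=1$ and a simple multiplier. The form $\alpha=dy+\eta\,d\theta$ annihilates $\bff$, and $\frac d{dt}\alpha(\Phi\bv)=-\eta_y\,\alpha(\Phi\bv)$. For a Riemannian metric $M$ and $\bv\in H_\bx$ write $|\bv|_M^2=m\,\alpha(\bv)^2$ and $\|\bv\|^2=b(y)\alpha(\bv)^2$. Then $m>0$, $b\in C^\sigma$, and
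\begin{equation}\label{scalar}
\bv^\top LM\bv=(m'-2\eta_ym)\,\alpha(\bv)^2 .
\end{equation}

\step{One derivative is lost}

Let $\sigma$ be finite and $\eta=y+|y|^{\sigma+1/2}$. Then $D\bff$ is regular. We show that no positive definite solution of \eqref{PDE1} with $B=I$ is $C^\sigma$, and that no metric with $L_M\equiv-1$ is $C^\sigma$.

Otherwise $m\in C^\sigma$. By \eqref{scalar}, its average $\bar m(y)>0$ over $\theta$ satisfies
$$\eta\,\bar m_y+2(\eta_y-\mu)\bar m=c\,b,$$
with $c=1$ in the first case and $c=0$, $\mu=1$ in the second. Each of $\eta\bar m_y$, $\bar m$ and $b$ is a polynomial plus $o(|y|^\sigma)$ as $y\to0$. The same must then hold for $\eta_y$. But $\eta_y=1+(\sigma+\frac12)\operatorname{sign}(y)|y|^{\sigma-1/2}$ is not of this form.

\step{The Dini condition is needed}

Let $w$ be any continuous, non-decreasing function with $w(0)=0$ for which the integral in \eqref{dini} diverges, and let $\eta_y=1-w(|y|)$. Then $\bff\in C^1$, and $D\bff$ has the modulus $O(w(r)+r)$ at $\Omega$. Suppose that $L_M\le-1$ near $\Omega$. By \eqref{scalar}, $m'\le-2w(|y|)m$. A solution with small $y(0)>0$ satisfies $y(t)\ge y(0)e^{-t}$, and so
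$$\int_0^\infty w(y(t))\,dt\ge\int_0^{y(0)}\frac{w(r)}r\,dr=\infty .$$
Thus $m$ tends to zero along this solution. This is impossible, since $m$ is continuous and positive on $\Omega$. So no Riemannian metric attains the rate $-\nu$.

\step{Resonances are no obstruction}

In cylindrical coordinates $(e^{y_1},\theta,y_2)$ on $\R^3$ without the axis, consider
$$\dot\theta=1,\qquad\dot y_1=-y_1,\qquad\dot y_2=-2y_2+y_1^2 .$$
Here $\chi_1=-1$ and $\chi_2=-2$. Because of the resonant term $y_1^2$, the Poincar\'e map has no $C^2$ linearization. Corollary \ref{cor} nevertheless provides an analytic metric with the constant rates $-1$ and $-2$.

In this case one can write such a metric down. The forms
$$\alpha_1=(1+y_1^2)^{1/2}(dy_1+y_1\,d\theta),\qquad\alpha_2=(1+y_1^2)^{-1/2}\big(dy_2+(2y_2-y_1^2)\,d\theta\big)$$
annihilate $\bff$. Along solutions of the variational equation, $(\alpha_1,\alpha_2)$ satisfies a linear system whose matrix has the symmetric part
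$$-\frac32I+\frac1{2(1+y_1^2)}\begin{pmatrix}1-y_1^2&2y_1\\2y_1&y_1^2-1\end{pmatrix}.$$
Its eigenvalues are $-1$ and $-2$ at every point. They are the rates of the metric $|\bv|^2_M=\alpha_1(\bv)^2+\alpha_2(\bv)^2+c_0(\bff^\top\bv)^2$.

\section{Conclusions}
\label{con}

For a system of class $C^2$, or of class $C^1$ with a Dini condition, every obstruction to prescribing the rates of a metric on the basin lies on the periodic orbit, and conditions (a) and (b) list them all. In particular, the $\epsilon$ in the bound $L_M\le-\nu+\epsilon$ of \cite{global} can be removed exactly when the dominant multipliers are semisimple.

For computations, the relevant case is \eqref{PDE1} with $B$ positive definite and $0\le\mu<\nu$. This equation is linear and differs from that of \cite{pde} only by a term of order zero. It needs no information on the position of $\Omega$, and its solution satisfies $L_M<-\mu$ on the whole basin. The endpoint $\mu=\nu$ and equation \eqref{PDE2} do require exact information on the orbit; they describe the best that any such computation can achieve.

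\appendix
\renewcommand{\thetheorem}{\Alph{section}.\arabic{theorem}}

\section{Stable manifolds and analytic approximation}

We use the stable manifold theorem in a form which allows eigenvalues on the unit circle. For finite $r$ see \cite[Theorem III.7]{shub}. For $r\in\{\infty,\omega\}$ see \cite[Theorem 1.1]{cfl}; the non-resonance hypothesis there holds automatically for the full stable subspace.

\begin{theorem}\label{stable}
Let $r\in\{1,2,\dots,\infty,\omega\}$, and let $\mathcal H$ be a local $C^r$ diffeomorphism of a finite-dimensional real vector space with a fixed point $\bz_0$. Let $E^s$ be the spectral subspace of $D\mathcal H(\bz_0)$ for the eigenvalues of modulus less than $1$. Then there is an embedded $C^r$ disc $\mathcal W$ through $\bz_0$ with tangent space $E^s$ at $\bz_0$ and $\mathcal H(\mathcal W)\subset\mathcal W$.
\end{theorem}

The second result is Whitney's approximation theorem \cite[Lemma 6]{whitney}.

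\begin{theorem}\label{whitney}
Let $\mathcal O\subset\R^n$ be open, $s\in C^1(\mathcal O,\R)$ and $\epsilon>0$. Then there is a real analytic function $\tilde s$ on $\mathcal O$ with $|\tilde s-s|+\|\nabla\tilde s-\nabla s\|<\epsilon$ on $\mathcal O$.
\end{theorem}

\end{document}
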